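\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tm}{t_{\max}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ep}{\varepsilon}
\begin{document}

\title{Blow-up behavior for Emden--Fowler equations of arbitrary order: a sharp criterion through dynamics at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every order $n$ and every exponent $k>1$, we decide whether all positive blow-up solutions of $y^{(n)}=y^k$ obey the self-similar power law.
They do if and only if the self-similar solution has no unstable eigenvalue besides the one produced by shifting the blow-up time.
The criterion includes the nonhyperbolic borderline case, and when it holds it applies to nonautonomous equations as well.
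When it fails, almost every solution with positive data is asymptotically log-periodic.
As $n\to\infty$, the transition takes place at $k=1+(2\pi^2+o(1))/n$.
The proof excludes periodic orbits at infinity of any amplitude, using a monotonicity property of autocorrelations and a sharp inequality on the circle.
\end{abstract}

\section{Introduction}

Once a solution of a differential equation is known to blow up, the next question is how.
For ODEs that are quasi-homogeneous at infinity, Matsue \cite{M18,M23,M26} approaches this question by turning infinity into an invariant boundary of the phase space, the \emph{horizon}.
A solution that approaches a suitably hyperbolic invariant set on the horizon inherits its blow-up profile from that set.
Such descriptions are local. They start from an invariant set that has already been found, and they do not say whether there are others.
A statement about \emph{all} blow-up solutions requires the global dynamics at infinity, which is seldom accessible in high dimensions.

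The classical test case is the Emden--Fowler equation
\begin{equation}\label{EF}
y^{(n)}=y^k,\qquad n\ge2,\quad k>1,
\end{equation}
which has explicit solutions $C(\tm-t)^{-\alpha}$ with $\alpha=n/(k-1)$.
Kiguradze asked whether every solution that tends to $+\infty$ in finite time is asymptotic to one of them \cite[Problem 16.4]{KC}.
This is true for $n=2$ \cite{KC}, for $n=3,4$ \cite{A05}, and for each $n$ when $k$ is close enough to $1$ \cite{A17}.
In the other direction, Kozlov \cite{Ko} found, for large $n$, solutions
\begin{equation}\label{logper}
y(t)=(\tm-t)^{-\alpha}h(\log(\tm-t)),\qquad h>0\text{ periodic and nonconstant}.
\end{equation}
Astashova \cite{A13} obtained such solutions for $n=12,13,14$, and Astashova and Vasilev \cite{AV} for every $n\ge12$, in each case for some $k$.
Astashova \cite{A19} also showed that power-law solutions are exceptional under an instability condition on the linearization.
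D\'iaz, Lazzo and Schmidt \cite{DLS} met the same alternative in boundary blow-up for polyharmonic equations.
These works leave open whether, for given $n\ge5$ and $k$, an oscillation of large amplitude can coexist with a linearly stable power law.

We show that it cannot. More precisely, Theorem \ref{main} establishes the following for all $n$ and $k$:
\begin{itemize}
\item if the power law has no oscillatory unstable mode, every positive blow-up solution obeys it, also in nonautonomous equations;
\item otherwise, almost every solution of (\ref{EF}) with positive data approaches a solution of the form (\ref{logper}).
\end{itemize}
The first statement is our main contribution. The second follows by combining the argument of \cite{A19} with the Poincar\'e--Bendixson theorem of Mallet-Paret and Smith \cite{MS}.

The first statement says that local stability implies global stability. It is in the spirit of Wright's conjecture for the delayed logistic equation, which was proved with computer assistance in \cite{BJ}.
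It is sharp in each order $n\ge12$, so the proof can afford no loss on the fundamental Fourier mode.
We use the multiplier of Popov \cite{Po} from absolute stability theory together with two new tools.
One shows that the first harmonic of a periodic orbit dominates all the others (Lemma \ref{auto}).
The other replaces Popov's sector condition by an inequality that is valid at all amplitudes and sharp on the first harmonic (Lemma \ref{ineq}).

Section \ref{s2} recalls what we need about cyclic feedback systems, and Section \ref{s3} sets up the dynamics at infinity.
Section \ref{s4} states the main theorem and reduces it to the absence of periodic orbits, which is proved in Section \ref{s5}.
Section \ref{s6} gives examples.
Elementary estimates are collected in Appendices \ref{sA} and \ref{sB}. Their numerical steps concern explicit finite sums and functions of one variable.

\section{Preliminaries 1: cyclic feedback systems}\label{s2}

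A \emph{positive cyclic feedback system} is a smooth system
\[
\dot x_j=f_j(x_j,x_{j+1}),\qquad j\in\mathbb Z/n\mathbb Z,\qquad \partial f_j/\partial x_{j+1}>0,
\]
on $\mathbb R^n$ or on $(0,\infty)^n$.

\begin{prop}[Mallet-Paret and Smith \cite{MS}]\label{MPS}
Let $\Omega$ be the $\omega$-limit set of a forward orbit with compact closure in the phase space of such a system.
\begin{enumerate}
\item If $\Omega$ contains no equilibrium, it is a periodic orbit.
\item If the system has a single equilibrium $x_*$ and $\det(-Df(x_*))<0$, then $\Omega$ is $\{x_*\}$ or a nonconstant periodic orbit.
\item Each projection $x\mapsto(x_j,x_{j+1})$ maps a nonconstant periodic orbit onto a simple closed curve, traversed with nonvanishing velocity.
\end{enumerate}
\end{prop}

\begin{lem}\label{uni}
Each component of a nonconstant periodic solution has exactly two critical points per minimal period, and both are nondegenerate.
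\end{lem}

\begin{proof}
Since $f_j$ increases with $x_{j+1}$, the curve $(x_j,\dot x_j)$ is also simple and regular.
So $\ddot x_j\ne0$ at each zero of $\dot x_j$, and there the tangent $(\dot x_j,\ddot x_j)$ crosses the vertical clockwise.
The tangent of a simple closed curve turns exactly once, so there are two crossings.
\end{proof}

\section{Preliminaries 2: dynamics at infinity}\label{s3}

\subsection{Self-similar variables}

Fix $n\ge2$ and $k>1$, and put $\alpha=n/(k-1)$ and $a_j=\alpha+j$. We consider
\begin{equation}\label{sys}
y_j'=p_j(t)\,y_{j+1}\quad(0\le j\le n-2),\qquad y_{n-1}'=p_{n-1}(t)\,|y_0|^{k-1}y_0,
\end{equation}
where the $p_j$ are continuous on $[t_0,\tm)$, $\tm<\infty$, and have limits in $(0,\infty)$ at $\tm$.
A \emph{positive blow-up solution} is a solution with $y_0\to+\infty$ as $t\to\tm$.
We study one solution at a time, so the $p_j$ may depend on the solution.

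After multiplying the $y_j$ by positive constants, we may assume $p_j\to1$. Set
\[
s=-\log(\tm-t),\quad z_j=\frac{(\tm-t)^{a_j}y_j}{C_j},\quad C_j=(a_0\cdots a_{n-1})^{\frac1{k-1}}\prod_{i<j}a_i .
\]
Then $\dot z_j=a_j(p_jz_{j+1}-z_j)$ near $\tm$, where $z_n:=z_0^k$.
The limit system is the case $\kappa=k$ of
\begin{equation}\label{bal}
\dot z_j=a_j(z_{j+1}-z_j)\quad(0\le j\le n-1),\qquad z_n:=z_0^{\kappa}.
\end{equation}
It will be useful to vary $\kappa>1$ while keeping the $a_j$ fixed.
System (\ref{bal}) is a positive cyclic feedback system on $(0,\infty)^n$, and its only equilibrium there is $\one=(1,\dots,1)$.
For $\kappa=k$ it is the balance law of \cite{M26}. Its periodic orbits give the solutions (\ref{logper}) and correspond to periodic orbits on the horizon.

\begin{dfn}\rm
A positive blow-up solution \emph{obeys the power law} if $z(s)\to\one$. In the original normalization, this gives
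\[
y_0(t)\sim\Big(\prod_{j=0}^{n-1}\frac{a_j}{p_j(\tm)}\Big)^{1/(k-1)}(\tm-t)^{-\alpha}.
\]
\end{dfn}

\begin{lem}[cf. \cite{KC,DLS}]\label{bounds}
For a positive blow-up solution, $z(s)$ stays in a compact subset of $(0,\infty)^n$ for all large $s$.
\end{lem}

\begin{proof}
Near $\tm$ the function $y_{n-1}$ increases, so each $y_j$ in turn is eventually monotone.
If one of them were bounded above, $y_0$ would be too. Hence all of them tend to $+\infty$.

We may assume $\frac12\le p_j\le2$. When all $p_j\equiv\lambda$, the cooperative system (\ref{sys}) has the solutions $C_j(\lambda(t_1-t))^{-a_j}$.
If at some time $z_j>2^{a_j}$ for all $j$, then $y$ stays above such a solution with $\lambda=\frac12$ and $t_1<\tm$, which is impossible.
If $z_j<2^{-a_j}$ for all $j$, then $y$ stays below one with $\lambda=2$ and $t_1>\tm$, which is also impossible.
So $\min_jz_j$ is bounded above, and $\mu(s)=\max_jz_j(s)$ is bounded away from zero.

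Follow the inequalities $\dot z_j\ge a_j(z_{j+1}/2-z_j)$ once around the cycle, starting from the largest component.
This gives $\min_jz_j(s+1)\ge c\min\{\mu(s),\mu(s)^k\}$ with a constant $c>0$, and both bounds follow.
\end{proof}

\subsection{The spectral condition}

For $\xi>0$ let $\theta_j(\xi)=\arctan(\xi/a_j)$, and write
\[
M(\xi)=\prod_{j=0}^{n-1}\frac1{1+i\xi/a_j}=\rho(\xi)e^{-i\Theta(\xi)},\qquad \rho=\prod_j\cos\theta_j,\quad \Theta=\sum_j\theta_j .
\]
Then $\rho$ decreases from $1$ to $0$, and $\Theta$ is increasing and concave.
Define $\omega_c$ by $k\rho(\omega_c)=1$. Our criterion is
\begin{equation}\label{S}
\Theta(\omega_c)\le2\pi. \tag{S}
\end{equation}

The eigenvalues of (\ref{bal}) at $\one$ are the roots of $\prod_j(1+\lambda/a_j)=\kappa$. For $\kappa=k$ one root is $\lambda=1$, and it belongs to the explicit solutions
\begin{equation}\label{shift}
z_j=(1-ce^s)^{-a_j},\qquad c\in\mathbb R,
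\end{equation}
which shift the blow-up time.

\begin{lem}\label{spec}
Assume (\ref{S}) and $1<\kappa\le k$. Then one eigenvalue is positive and the others have negative real part, with one exception: if $\kappa=k$ and $\Theta(\omega_c)=2\pi$, the simple pair $\pm i\omega_c$ lies on the imaginary axis.
If (\ref{S}) fails and $\kappa=k$, at least three eigenvalues have positive real part.
\end{lem}

\begin{proof}
For $0<\kappa<1$ all roots have negative real part.
A root on the imaginary axis is simple and moves to the right as $\kappa$ grows, because $d\lambda/d\kappa=(\kappa\sum_j(a_j+\lambda)^{-1})^{-1}$.
The root $0$ occurs at $\kappa=1$. The roots $\pm i\xi$, $\xi>0$, occur exactly when $\Theta(\xi)\in2\pi\mathbb N$ and $\kappa\rho(\xi)=1$. Finally, $1/\rho(\xi)<k$ if and only if $\xi<\omega_c$.
\end{proof}

\section{Power-law and log-periodic blow-up}\label{s4}

\begin{thm}[Blow-up: a sharp criterion]\label{main}
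Let $n\ge2$ and $k>1$.
\begin{enumerate}
\item If (\ref{S}) holds, every positive blow-up solution of (\ref{sys}) obeys the power law.
\item If (\ref{S}) fails, then for Lebesgue almost every $(y(0),\dots,y^{(n-1)}(0))\in(0,\infty)^n$ the solution of (\ref{EF}) blows up, and $z(s)$ approaches a nonconstant periodic orbit of (\ref{bal}) with $\kappa=k$. In particular, solutions of the form (\ref{logper}) exist.
\end{enumerate}
\end{thm}

Part 1 needs no hyperbolicity, no nonresonance condition, and no rate of convergence of the coefficients.
It rests on the following result, which is proved in Section \ref{s5}.

\begin{thm}[Absence of periodic orbits]\label{noper}
If (\ref{S}) holds and $1<\kappa\le k$, then (\ref{bal}) has no nonconstant periodic solution in $(0,\infty)^n$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Part 1.} Take $\kappa=k$. We first show that an orbit which stays in a small ball $B$ around $\one$ for all $s\le0$ is one of the orbits (\ref{shift}).
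If $\Theta(\omega_c)<2\pi$, this follows from Lemma \ref{spec} and the unstable manifold theorem.

Suppose $\Theta(\omega_c)=2\pi$. For $\kappa$ near $k$, the parameter-dependent center manifold is two-dimensional. It carries a return map $P_\kappa$ on a segment $0<r\le r_0$ issuing from $\one$.
By Theorem \ref{noper}, $P_\kappa$ has no fixed point when $\kappa\le k$.
For $\kappa<k$ we have $P_\kappa(r)<r$ for small $r$ by Lemma \ref{spec}, and hence for all $r\in(0,r_0]$.
Letting $\kappa\uparrow k$ gives $P_k(r)\le r$, so $P_k(r)<r$.
Thus every nonconstant orbit on the center manifold leaves a fixed neighborhood of $\one$ in backward time.
By the reduction principle \cite[Chapter 5]{Ku}, the flow near $\one$ is topologically equivalent to the product of the center flow and a linear saddle with one unstable direction. The claim follows in this case too.

Now let $\mathcal K\subset(0,\infty)^n$ be a nonempty compact invariant set.
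By Proposition \ref{MPS}(1) and Theorem \ref{noper}, every nonempty compact invariant subset of $\mathcal K$ contains $\one$.
Suppose that $\mathcal K$ contains an orbit $z\not\equiv\one$, and choose $B$ so small that $z(0)\notin\overline B$.
The $\alpha$-limit set of $z$ contains $\one$, so $z(s_i)\to\one$ for some $s_i\to-\infty$.
Let $s_i'$ be the first exit time from $B$ after $s_i$. Then $s_i'-s_i\to\infty$.
A limit of $z(s_i'+\cdot)$ is a nonconstant orbit in $\mathcal K$ that stays in $\overline B$ for $s\le0$.
It is therefore of the form (\ref{shift}) with $c\ne0$. But such an orbit leaves every compact subset of $(0,\infty)^n$.
Hence $\mathcal K=\{\one\}$.

For a positive blow-up solution of (\ref{sys}), the set of limit points of $z(s)$ is a compact subset of $(0,\infty)^n$ by Lemma \ref{bounds}. It is invariant for (\ref{bal}) by the Arzel\`a--Ascoli theorem. So $z(s)\to\one$.

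\emph{Part 2.} A solution with positive data blows up, by comparison with an explicit solution whose blow-up time is large.
At $\one$ we have $\det(-Df)=(1-k)\prod_ja_j<0$. By Lemma \ref{bounds} and Proposition \ref{MPS}(2), $z(s)$ approaches $\one$ or a nonconstant periodic orbit.
By Lemma \ref{spec} and the center-stable manifold theorem, the points whose orbits converge to $\one$ lie in a countable union of manifolds of dimension at most $n-3$.
The corresponding data $y^{(j)}(0)=C_j\tm^{-a_j}z_j$ involve only one more parameter, $\tm$. So they form a null set.
\end{proof}

\begin{cor}\label{cor}
For every $\gamma>0$ and all sufficiently large $n$, case 1 of Theorem \ref{main} occurs when $k\le1+(2\pi^2-\gamma)/n$, and case 2 occurs when $k\ge1+(2\pi^2+\gamma)/n$.
Case 2 occurs for some $k$ exactly when $n\ge12$.
\end{cor}

\begin{proof}
The equation for $\omega_c$ reads $\prod_j(a_j+1)^2/(a_j^2+\omega_c^2)=1$. Hence $2\alpha+1\le\omega_c^2\le2\alpha+2n-1$.
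Let $n\to\infty$. If $\alpha/n^2$ stays away from $0$, these bounds give $\Theta(\omega_c)\sim n\sqrt{2/\alpha}=\sqrt{2n(k-1)}$.
If $\alpha/n^2\to0$, then $\Theta(\omega_c)\ge\Theta(\sqrt{2\alpha+1})\to\infty$.
This proves the first assertion. The second is Lemma \ref{range}(1).
\end{proof}

\section{Periodic orbits at infinity}\label{s5}

We write $\av{\cdot}$ for the mean over $\mathbb R/2\pi\mathbb Z$. For a positive function $F$ on the circle we put
\[
f_m=\av{Fe^{-ims}},\qquad e_m=|f_m|^2 .
\]

\subsection{Monotonicity of autocorrelations}

On the line, the autocorrelation of a unimodal density is unimodal \cite{HL}.
On the circle this fails, but it becomes true if the logarithmic derivative is unimodal.

\begin{lem}\label{auto}
Let $F=e^{\phi}$ be smooth and $2\pi$-periodic, and suppose that $\phi'$ has exactly two critical points per period.
Then $\Gamma(h)=\int_0^{2\pi}F(s)F(s+h)\,ds$ is nonincreasing on $[0,\pi]$. Consequently $e_m\le e_1$ for all $m\ge1$, and $e_1>0$.
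\end{lem}

\begin{proof}
The function $\phi$ has one rising and one falling arc, and on each of them $|\phi'|$ first increases and then decreases.
For a level $x$ strictly between the extreme values of $\phi$, let $u(x)<v(x)<u(x)+2\pi$ be the points of these two arcs where $\phi=x$.
The positive functions $u'$ and $\beta=-v'$ first decrease and then increase.

Fix $h\in(0,\pi)$. Put $H=2\pi-h$, and let $\chi$ be the indicator function of $(h,H)+2\pi\mathbb Z$. This function is even.
Since $\Gamma'(H)=-\Gamma'(h)$,
\[
-2\Gamma'(h)=\int_h^H\Gamma''=-\iint F'(s)F'(s')\chi(s'-s)\,ds\,ds'.
\]
On each arc take the level as the variable, and write the two levels as $c\pm d$ with $d>0$. We obtain
\[
-2\Gamma'(h)=4\int e^{2c}\int_0^{D(c)}\nu(d)\,dd\,dc,\qquad
\nu=\chi(\Delta(d))+\chi(\Delta(-d))-\chi(g_1)-\chi(g_2),
\]
where $D(c)$ is the distance from $c$ to the nearer extreme value, and
\[
\Delta(\xi)=v(c-\xi)-u(c+\xi),\quad g_1=u(c+d)-u(c-d),\quad g_2=v(c-d)-v(c+d).
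\]
The functions $g_1,g_2$ increase with $d$. With $p=v(c+d)-u(c+d)>0$ we have
\[
\Delta(d)=g_2+p,\qquad \Delta(-d)=g_1+p,\qquad g_1+g_2+p<2\pi .
\]
Fix $c$. It suffices to show that $\int_0^{d_*}\nu\ge0$ whenever $\nu(d_*)<0$, because we can then let $d_*$ tend to the supremum of such points.

Reversing $s$ if necessary, assume $g_1\le g_2$ at $d_*$.
If $g_1>h$ there, both $\Delta(\pm d_*)$ lie in $(h,H)$ and $\nu(d_*)\ge0$. So $g_1(d_*)\le h$.
Then $\nu(d_*)<0$ forces $h<g_2(d_*)<H$ and $\chi(\Delta(\pm d_*))=0$.
Since $\Delta(d_*)>g_2>h$ and $\Delta(-d_*)<2\pi-g_2<H$, this means
\[
\Delta(-d_*)\le h,\qquad \Delta(d_*)\ge H .
\]
So there is an interval $\Xi\subset(-d_*,d_*)$ on which $\Delta$ takes values in $(h,H)$ and passes from $h$ to $H$.
As $\Delta'(\xi)\le\beta(c-\xi)$, the interval $I=c-\Xi$ satisfies $\int_I\beta\ge H-h$.

Define $d_0<d_*$ by $g_2(d_0)=h$, and let $I_-=(c-d_*,c-d_0)$ and $I_+=(c+d_0,c+d_*)$. Then
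\[
\int_{I_-}\beta+\int_{I_+}\beta=g_2(d_*)-h<H-h .
\]
Suppose $|I|\le d_*-d_0$. Then $I$ has a translate to the left inside $I_-$ and a translate to the right inside $I_+$.
The value of $\beta$ at a point is at most the larger of its values at any point to the left and any point to the right.
Hence $\int_I\beta\le\int_{I_-}\beta+\int_{I_+}\beta$, a contradiction.
Thus $|\Xi|>d_*-d_0$, and $\int_0^{d_*}\nu\ge|\Xi|-(d_*-d_0)>0$.

Finally, $2\pi^2e_m=\int_0^\pi(-\Gamma'(h))\,m^{-1}\sin(mh)\,dh$ and $|\sin mh|\le m\sin h$. So $e_m\le e_1$, and $e_1>0$ because $F$ is not constant.
\end{proof}

\subsection{A sharp inequality on the circle}

For $0<\ep<1$ define
\[
c_1(\ep)=\ep,\qquad c_m(\ep)=\tfrac12\,\ep(1+\ep)\,m^{\ep-1}\quad(m\ge2).
\]
Each $c_m$ increases with $\ep$.

\begin{lem}\label{ineq}
Let $F>0$ be smooth with $\av F=1$, $e_1>0$, and $e_m\le e_1$ for all $m\ge1$. Then
\[
\frac{\av{F^{1+\ep}}}{\av{F^\ep}}>1+2\sum_{m\ge1}c_m(\ep)e_m .
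\]
\end{lem}

\begin{proof}
Put $\eta=1-\ep$ and $\gamma=\ep/(1+\ep)<\frac12$.

\emph{The numerator.} The sharp Hardy--Littlewood--Sobolev inequality on the circle \cite{Li,Be} states that
\[
\av{F^{1+\ep}}\ge Y^{1-\eta/2},\qquad Y=1+2\sum_{m\ge1}b_me_m,\qquad b_m=\prod_{j=0}^{m-1}\frac{j+\gamma}{j+1-\gamma}.
\]
Here $b_1=\ep$. Write $Y_m=1+2\sum_{1\le j\le m}b_je_j$.

\emph{The denominator.} Rotate so that $f_1\in(0,1)$. Put $q=\ep/\eta$, $r=\eta f_1$ and $g=|1-re^{is}|^2$. By Bernoulli's inequality,
\[
\av{Fg}=1-(1+2q)r^2\le(1-r^2)^{1+2q}.
\]
Write $(q)_m=q(q+1)\cdots(q+m-1)$. Since $(q+j)^2\le(q^2+j)(1+j)$, we have the following case of the Lebedev--Milin inequality:
\[
\av{g^{-q}}=\sum_{m\ge0}\Big(\frac{(q)_m}{m!}\Big)^2r^{2m}\le\sum_{m\ge0}\frac{(q^2)_m}{m!}r^{2m}=(1-r^2)^{-q^2}.
\]
H\"older's inequality now gives
\[
\av{F^\ep}\le\av{Fg}^\ep\av{g^{-q}}^\eta\le(1-r^2)^{q}\le e^{-\ep\eta e_1}<Y_1^{-\eta/2}.
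\]

\emph{The quotient.} By these two bounds and the concavity of $Y\mapsto Y^{1-\eta/2}$,
\[
\frac{\av{F^{1+\ep}}}{\av{F^\ep}}>Y_1^{\eta/2}Y^{1-\eta/2}\ge Y_1+(1+\ep)\sum_{m\ge2}b_me_m\,(Y_1/Y_m)^{\eta/2}.
\]
The convexity of $\operatorname{artanh}$ on $[0,1)$ gives
\[
\frac{j+1-\gamma}{j+\gamma}\le\Big(\frac{j+1}j\Big)^{1-2\gamma}\ (j\ge1),\qquad
\frac{j+\gamma}{j-\gamma}\le\Big(\frac{2j+1}{2j-1}\Big)^{2\gamma}\le\Big(\frac j{j-1}\Big)^{2\gamma}\ (j\ge2).
\]
The first inequality yields $b_m\ge\ep m^{2\gamma-1}$. The second, together with $e_j\le e_1\le1$, yields
\[
\frac{Y_m}{Y_1}\le\frac{1+2\sum_{j=1}^mb_j}{1+2b_1}=\prod_{j=2}^m\frac{j+\gamma}{j-\gamma}\le m^{2\gamma}.
\]
Since $1-2\gamma+\gamma\eta=\eta$, we get $b_m(Y_1/Y_m)^{\eta/2}\ge\ep m^{-\eta}$, as required.
\end{proof}

\subsection{The frequency of a periodic orbit}

Let $z$ be a nonconstant periodic solution of (\ref{bal}) in $(0,\infty)^n$, with minimal period $2\pi/\omega$. Rescale $s$ so that the period is $2\pi$. Then
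\begin{equation}\label{chain}
z_{j+1}=z_j+(\omega/a_j)\dot z_j\qquad(0\le j\le n-1).
\end{equation}

\begin{lem}\label{phase}
We have $\Theta(\omega)>\pi$.
\end{lem}

\begin{proof}
By Lemma \ref{uni}, each $z_j$ with $0\le j\le n$ has a single rising arc $(u_j,v_j)$. Let $\mu_j$ be its midpoint.
The function $\cos(s-\mu_j)-\cos(v_j-\mu_j)$ has the sign of $\dot z_j$, so $\av{\dot z_j\cos(s-\mu_j)}>0$.
Hence $\av{\dot z_je^{is}}$ has an argument $\varphi_j$ with $|\varphi_j-\mu_j|<\pi/2$.

By (\ref{chain}), $z_{j+1}$ is rising at $u_j$ and falling at $v_j$.
Starting from $j=n$, we can therefore choose the representatives modulo $2\pi$ so that
\[
u_{j+1}<u_j<v_{j+1}<v_j<u_{j+1}+2\pi .
\]
Then $0<\mu_j-\mu_{j+1}<\pi$, and so $-\pi<\varphi_j-\varphi_{j+1}<2\pi$.
By (\ref{chain}) this difference is congruent to $\theta_j(\omega)\in(0,\pi/2)$ modulo $2\pi$, so it equals $\theta_j(\omega)$.
The functions $z_0$ and $z_n=z_0^\kappa$ have the same rising arc, so $\mu_0-\mu_n$ is a positive multiple of $2\pi$.
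Thus $\Theta(\omega)=\varphi_0-\varphi_n>\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{noper}}

Assume (\ref{S}) and $1<\kappa\le k$, and suppose that a periodic solution $z$ as above exists.
In the original time $s$, the variables $x_j=\log(z_{j+1}/z_j)$ satisfy
\begin{align*}
\dot x_j&=a_{j+1}(e^{x_{j+1}}-1)-a_j(e^{x_j}-1)\qquad(0\le j\le n-2),\\
\dot x_{n-1}&=\kappa a_0(e^{x_0}-1)-a_{n-1}(e^{x_{n-1}}-1).
\end{align*}
This is again a positive cyclic feedback system. The map $z\mapsto x$ is a diffeomorphism, since $\sum_jx_j=(\kappa-1)\log z_0$.
By Lemma \ref{uni}, the derivative $a_0(e^{x_0}-1)$ of $\log z_0$ has exactly two critical points per period.

Return to period $2\pi$. Averaging (\ref{chain}) gives $\av{z_0}=\av{z_n}$. Put
\[
\ep=1/\kappa,\qquad F=z_n/\av{z_n},\qquad W=z_0/\av{z_0}=F^\ep/\av{F^\ep}.
\]
Lemma \ref{auto} applies to $F$, so $e_m\le e_1$ and $e_1>0$.
By (\ref{chain}), the Fourier coefficients of $W$ are $M(m\omega)f_m$.
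With $\rho_m=\rho(m\omega)$ and $\Theta_m=\Theta(m\omega)$, this gives
\begin{equation}\label{corr}
C(h):=\av{F(s)W(s+h)}=1+2\sum_{m\ge1}\rho_me_m\cos(mh-\Theta_m).
\end{equation}
H\"older's inequality shows that $C(h)\le C(0)=\av{F^{1+\ep}}/\av{F^\ep}$. In particular $C'(0)=0$.
Hence for every real $\tau$,
\[
C(0)=1+2\sum_{m\ge1}G_me_m,\qquad G_m=\operatorname{Re}\big[(1+im\tau)M(m\omega)\big].
\]
The following estimate is proved in Appendix \ref{sB}.

\begin{lem}\label{lin}
There are $\tau\ge0$ and $\ep_0\in(0,1/k]$ such that
\begin{equation}\label{goal}
G_1+\sum_{m\ge2}\big(G_m-c_m(\ep_0)\big)_+\le\ep_0 .
\end{equation}
\end{lem}

Since $e_m\le e_1$ and $\ep_0\le\ep$, inequality (\ref{goal}) gives
\[
C(0)\le1+2\sum_{m\ge1}c_m(\ep_0)e_m\le1+2\sum_{m\ge1}c_m(\ep)e_m .
\]
This contradicts Lemma \ref{ineq}. \qed

\section{Examples}\label{s6}

\subsection{Higher-order versions of the first Painlev\'e equation}

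Consider $u^{(n)}=6u^2+t$, whose case $n=2$ is treated in \cite{M23}.
Along a solution with $u\to+\infty$, it has the form (\ref{sys}) with $k=2$ and $p_{n-1}=6+t/u^2$.
Direct evaluation shows that (\ref{S}) holds for $n\le29$ and fails for $n=30$. In these last two orders $\Theta(\omega_c)\approx6.19$ and $6.30$, respectively.
So for $n\le29$, every solution that tends to $+\infty$ in finite time satisfies
\[
u(t)\sim\frac{(2n-1)!}{6\,(n-1)!}\,(\tm-t)^{-n}.
\]
The first order in which $y^{(n)}=y^2$ has a positive blow-up solution violating the power law is $n=30$. In that order, almost all solutions with positive data violate it.

\subsection{Boundary blow-up for polyharmonic equations}

Let $u(r)$ be a radial solution of $\Delta^mu=c(r)|u|^k$ in an annulus of $\mathbb R^N$ with outer radius $R$. Suppose that $c$ is continuous and positive up to $R$, and that $u\to+\infty$ as $r\to R$.
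Near $R$, the functions $u$, $r^{N-1}u'$, $\Delta u$, $r^{N-1}(\Delta u)',\dots$ solve (\ref{sys}) with $n=2m$.
Whenever (\ref{S}) holds, we therefore have
\[
u(r)\sim\big(a_0\cdots a_{2m-1}/c(R)\big)^{1/(k-1)}(R-r)^{-2m/(k-1)} .
\]
In \cite{DLS} this is proved for $m=2$, with two-sided bounds for all $m$.

\section*{Conclusion}

For Emden--Fowler equations, the linearization at a single equilibrium at infinity decides whether all positive blow-up is self-similar.
Two questions remain.

\subsection*{The number of log-periodic profiles}
When (\ref{S}) fails, we have not counted the periodic orbits.
It is natural to expect exactly one for each unstable pair of eigenvalues, and hence a unique generic profile.

\subsection*{The shape of the stable range}
Condition (\ref{S}) is explicit for each pair $(n,k)$.
Numerically it takes the form $k\le k_n$ for $n\ge12$, with $k_{12}\approx22.4$. We have proved this monotonicity in $k$ only in the asymptotic sense of Corollary \ref{cor}, and we do not use it.

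\appendix

\section{The range of the spectral condition}\label{sA}

In the appendices we use $(n,\alpha)$ as parameters, so that $k=1+n/\alpha$. We put $\Lambda=k\rho$, that is,
\[
\Lambda(\xi)^2=\prod_{j=0}^{n-1}\frac{(a_j+1)^2}{a_j^2+\xi^2}.
\]
For $n\ge5$, define $\omega_*$ by $\Theta(\omega_*)=2\pi$. Then (\ref{S}) says that $\Lambda(\omega_*)\le1$.
For every $n$, (\ref{S}) fails if and only if $\Lambda(\xi)>1$ and $\Theta(\xi)>2\pi$ for some $\xi$.

The $j$-th factor of $\Lambda^2$ exceeds $1$ exactly when $2a_j+1>\xi^2$. Consequently,
\begin{equation}\label{mono}
\text{if $\Lambda(\xi)>1$, then increasing $n$ at fixed $\alpha$ increases $\Lambda(\xi)$ and $\Theta(\xi)$.}
\end{equation}
In particular, failure of (\ref{S}) passes to larger $n$.

\begin{lem}\label{range}
\begin{enumerate}
\item If $n\le11$, then (\ref{S}) holds for all $\alpha>0$. If $n\ge12$, it fails for small $\alpha$.
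\item If $n\ge17$ and (\ref{S}) holds, then $\omega_*<2.775\,\alpha$.
\item If $n\ge19$ and (\ref{S}) holds, then $\alpha>6$ and $\omega_*<3\alpha/4$.
\end{enumerate}
\end{lem}

\begin{proof}
For fixed $\xi$, the function $\Theta$ decreases with $\alpha$. We claim that $\Lambda$ increases with $\alpha$ as long as $n\le19$, $\xi\ge2$ and $\alpha\le\xi^2/3$. Indeed,
\[
\partial_\alpha\log\Lambda=\sum_j\frac{\xi^2-a_j}{(a_j+1)(a_j^2+\xi^2)} .
\]
The term $j=0$ is at least $18/((\xi^2+3)(\xi^2+9))>3\xi^{-4}$, and each other term is at least $-\frac4{27}\xi^{-4}$.

Let $n=11$. In each column below, evaluation gives $\Theta(\xi)<6.28$ at $\alpha_-$ and $\Lambda(\xi)^2<0.99$ at $\alpha_+$. So (\ref{S}) holds on $[\alpha_-,\alpha_+]$.
\[
\begin{array}{c|cccccccc}
\alpha_-&0&0.07&0.15&0.25&0.38&0.56&0.82&1.25\\
\alpha_+&0.07&0.15&0.25&0.38&0.56&0.82&1.25&2\\
\xi&2.075&2.14&2.22&2.31&2.43&2.59&2.82&3.18
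\end{array}
\]
For $\alpha\ge2$, the concavity of $\log\cos$ gives $\Lambda(\omega_*)\le6.5\cos^{11}(2\pi/11)<1$.
For $n=12$ and $\alpha\to0$, we have $\Theta(2)>6.33$ and $\Lambda(2)^2>1.19$. Part 1 now follows from (\ref{mono}).

In each column of the next table, $\Lambda(\xi)^2>1.02$ at $\alpha_-$ and $\Theta(\xi)>6.3$ at $\alpha_+$. So (\ref{S}) fails on $[\alpha_-,\alpha_+]$.
\[
\begin{array}{c|ccccc}
n&17&19&19&19&19\\
\alpha_-&0&0.8&2.2&3.7&5\\
\alpha_+&0.8&2.2&3.7&5&6\\
\xi&2.22&2.85&3.55&4.1&4.5
\end{array}
\]
By (\ref{mono}), condition (\ref{S}) forces $\alpha>0.8$ if $n\ge17$, and $\alpha>6$ if $n\ge19$.
For fixed $c$, the quantity $\Theta(c\alpha)$ increases with $\alpha$ and with $n$. The first and last columns therefore give the bounds on $\omega_*$.
\end{proof}

\section{Proof of Lemma \ref{lin}}\label{sB}

Put $\delta=2\pi-\Theta(\omega)$. By Lemma \ref{phase}, $\delta<\pi$. We have $G_1=\rho_1(\cos\delta-\tau\sin\delta)$.
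With $d_m=(G_m-c_m(\ep_0))_+/\ep_0$, we must prove
\begin{equation}\label{goal2}
\sum_{m\ge2}d_m\le1-G_1/\ep_0 .
\end{equation}
We shall use the bound $c_m(\ep_0)/\ep_0\ge1/(2m)$ and the notation
\[
U(\xi)=-\frac{\xi\rho'}{\rho}=\sum_j\sin^2\theta_j,\qquad T(\xi)=\xi\Theta'=\sum_j\sin\theta_j\cos\theta_j .
\]

\subsection{The orders $n\le18$}

Take $\ep_0=1/k$, and let $A_m=\rho_m/\rho_1=\prod_j(\cos^2\theta_j+m^2\sin^2\theta_j)^{-1/2}$, with $\theta_j=\theta_j(\omega)$.

\medskip\noindent\emph{Step 1: decay of the harmonics.}
With $\beta=2\theta/\pi$, the weighted arithmetic-geometric mean inequality gives $\cos^2\theta+m^2\sin^2\theta\ge m^{2\beta}e^{-D(\beta)}$, where
\[
D(\beta)=\beta\log\frac{\beta}{\sin^2(\pi\beta/2)}+(1-\beta)\log\frac{1-\beta}{\cos^2(\pi\beta/2)}.
\]
The maximum of $D$ on $(0,1)$ is attained near $0.09$ and $0.91$, and it is less than $0.07$. Hence
\begin{equation}\label{Am}
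A_m\le1.88\,m^{-p},\qquad p=4-2\delta/\pi>2 .
\end{equation}

\noindent\emph{Step 2: $\delta<0.75$.}
In (\ref{corr}) we have $C'(0)=0$, $C(\Theta_1)\le C(0)$ and $C(\pi)\le C(0)$.
Together with $e_m\le e_1$ and (\ref{Am}), these give, respectively,
\begin{gather*}
\sin\delta\le1.88\,(\zeta(p-1)-1),\qquad \sin^2(\delta/2)\le1.88\,(\zeta(p)-1),\\
-\cos\delta\le1.88\,(\pi^2/8-1)<0.44 ,
\end{gather*}
where $\zeta$ is the Riemann zeta function.
The first inequality fails at $\delta=0.75$ and $1.25$, where its right side is less than $0.63$ and $0.92$.
The second fails at $\delta=1.25$ and $2.1$, where its right side is less than $0.32$ and $0.54$.
Both also fail between these points, since $\sin\delta$ and $\sin(\delta/2)$ are concave and the right sides are log-convex.
The third fails on $[2.1,\pi)$.

If $\Lambda(\omega)\le1$, take $\tau=0$. Then $G_1\le\ep_0$ and $G_m/\ep_0\le1.88\,m^{-3.5}\le1/(2m)$, so (\ref{goal2}) holds.
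From now on let $\Lambda(\omega)>1$. By (\ref{S}), $0<\delta<0.75$.

\medskip\noindent\emph{Step 3: two bounds.} We claim that
\begin{equation}\label{two}
\Lambda(\omega)\le e^{1.05\delta},\qquad \sum_j(\theta_j(\omega)-1.225)_+\le\frac\pi2-1.225 .
\end{equation}
By (\ref{mono}) and Lemma \ref{range}(1), the case $n\le10$ follows from the case $n=11$. So let $n\ge11$ and $\xi\in[\omega,\omega_*]$.

Put $\theta_0'=\pi/2$, $\theta_j'=\arctan(\xi'/j)$ for $1\le j\le10$, and $\theta_j'=0$ for $j>10$.
There is $\xi'\in[1.6,2.08]$ with $\sum_j\theta_j'=\Theta(\xi)$.
The difference $\theta_j(\xi)-\theta_j'$ changes sign once, from negative to positive, because $j/(\alpha+j)$ increases with $j$.
So $(\theta_j')$ majorizes $(\theta_j(\xi))$.
Since $\theta_1'<1.13$, Karamata's inequality gives the second bound in (\ref{two}).

The function $\psi(\theta)=1.05\sin\theta\cos\theta-\sin^2\theta$ is concave up to its inflection point $1.190\ldots$, and convex from there to $\pi/2$.
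Continuing it by its tangent at that point gives a concave minorant, whose value at $\pi/2$ exceeds $-1.06$. By majorization,
\[
1.05\,T(\xi)-U(\xi)=\sum_j\psi(\theta_j(\xi))\ge-1.06+\sum_{j=1}^{10}\frac{1.05\,j\xi'-\xi'^2}{j^2+\xi'^2}.
\]
Each summand is unimodal in $\xi'$. On each of the intervals $[1.6,1.85]$ and $[1.85,2.08]$, bound it below by the smaller of its two endpoint values. This shows that the sum exceeds $1.1$.
Therefore $-d\log\Lambda/d\Theta=U/T\le1.05$ on $[\omega,\omega_*]$. Since $\Lambda(\omega_*)\le1$, the first bound in (\ref{two}) follows.

\medskip\noindent\emph{Step 4: the second harmonic.} On $[0,\pi/2]$,
\[
\log(1+3\sin^2\theta)\ge1.15\,\theta-0.12-0.87\,(\theta-1.225)_+ .
\]
The left side is first convex and then concave. So it suffices to check this where its slope first equals $1.15$, near $\theta=0.23$, and at $1.225$ and $\pi/2$.

Now sum over $j$. For $n\le16$ we use (\ref{two}). For $n=17,18$ the last term vanishes, by Lemma \ref{range}(2). In both cases
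\[
-2\log A_2\ge5-1.15\,\delta .
\]

\noindent\emph{Step 5: conclusion.} Take $\tau=1.05$. We have $G_m/\ep_0\le\Lambda(\omega)A_m\sqrt{1+m^2\tau^2}$. By (\ref{Am}), (\ref{two}) and Step 4,
\[
G_2/\ep_0\le0.191\,e^{1.625\delta},\qquad G_m/\ep_0\le0.691\,e^{1.75\delta}m^{-2}\quad(m\ge3).
\]
As $\delta<0.75$, it follows that $G_m/\ep_0\le B/m^2$ for all $m\ge2$, where $B=0.764\,e^{1.625\delta}<3$.
Also $\cos\delta-\tau\sin\delta>0$. So it suffices to prove
\[
\sum_{m\ge2}\frac{(B-m/2)_+}{m^2}\le1-e^{\tau\delta}(\cos\delta-\tau\sin\delta).
\]
Both sides vanish at $\delta=0$. Comparing derivatives, it is enough that
\[
1.2415\sum_{2\le m<2B}m^{-2}\le2.1025\,e^{-0.575\delta}\sin\delta .
\]
The left side is $0$ for $\delta\le0.165$, at most $0.311$ for $\delta\le0.415$, and at most $0.576$ for $\delta<0.75$.
The right side increases on $[0,0.75]$. It exceeds $0.314$ at $0.165$, and $0.667$ at $0.415$. This proves (\ref{goal2}).

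\subsection{The orders $n\ge19$}

Take $\ep_0=\rho(\omega_*)=e^{-R}$, which is at most $1/k$ by (\ref{S}). Write $\omega=x\omega_*$ and $t_j=\omega_*/a_j$.
By Lemma \ref{range}(3), $\alpha>6$ and $t_j<3/4$.

The functions $\sin\theta\cos\theta/\theta$, $\tan\theta/\theta$ and $-\log(\cos\theta)/\theta$ are monotone, and $\sum_j\arctan t_j=2\pi$. Hence
\[
T(\omega_*)\ge4.68,\qquad \sum_jt_j\le7.33,\qquad R\le2.18 .
\]
By the concavity of $\Theta$, we have $1-x\le\delta/4.68$ when $\delta\ge0$, and always $\Theta(\omega)\le7.33\,x$.

For $y\ge1$, the ratio $\log(1+y^2t^2)/\log(1+t^2)$ decreases with $t$. Therefore
\begin{equation}\label{L}
\log(1+y^2t_j^2)\ge L(y)\log(1+t_j^2),\qquad L(y)=\frac{\log(1+9y^2/16)}{\log(25/16)} .
\end{equation}
We also have $c_m(\ep_0)/\ep_0\ge e^{-p_m'R}$, where $p_m'=\frac12+\log m$.
Since $Re^{-uR}\le1/(eu)$ for $u>0$, it follows that
\begin{equation}\label{dm}
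G_m/\ep_0\le e^{-p_mR}\ \text{ with }p_m>0\quad\Longrightarrow\quad d_m\le e^{-1}\big(\log(p_m'/p_m)\big)_+ .
\end{equation}
In each case below, $p_m-p_m'$ increases with $m$ in the range where it is used.

\medskip\noindent\emph{Case 1: $\delta\le0$.}
Take $\tau=0$. Then $G_1\le\ep_0$. By (\ref{L}) we may take $p_m=L(m)-1$, which exceeds $p_m'$ for all $m\ge2$. So (\ref{goal2}) holds.

\medskip\noindent\emph{Case 2: $0<\delta\le\pi/2$.}
Take $\tau=\omega/a_4$, so that the multiplier cancels the factor $j=4$ of $M$. We need three facts.

First, $a_4/a_j\ge10/(6+j)$ for $j\ge4$, so
\[
\sum_j\min\{1,(a_4/a_j)^2\}\ge5+\sum_{i=11}^{24}100/i^2>10 .
\]
Termwise comparison with the index $4$ then gives $\frac12\log(1+t_4^2)\le R/10$.

Second, let $\xi\le\omega_*$ and $t=\xi/a_4$. The same comparison gives $T(\xi)\ge10t/(1+t^2)$. Hence $t\le0.16\,T(\xi)$.

Third, put $w_j=1/(a_j^2+\xi^2)$. The sequence $(6+j)^2w_j$ increases, and $\sum_{j=0}^{18}(j-4)/(6+j)^2>0$. So $\sum_j(j-4)w_j>0$, which means $tT(\xi)>U(\xi)$.

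Now $G(\xi)=\rho(\cos\Theta+t\sin\Theta)$ satisfies
\[
\xi G'=\rho\big[(tT-U)\cos\Theta-(T+tU-t)\sin\Theta\big].
\]
On $[\omega,\omega_*]$ we have $\cos\Theta\ge0$ and $\sin\Theta\le0$, so $dG/d\Theta\ge0.84\,\ep_0|\sin\Theta|$.
Since $G(\omega)=G_1$ and $G(\omega_*)=\ep_0$, we get
\[
1-G_1/\ep_0\ge0.84\,(1-\cos\delta)\ge0.34\,\delta^2 .
\]

For $m\ge2$, the first fact and (\ref{L}) allow $p_m=0.9L(mx)-1$ in (\ref{dm}). Here $x\ge1-\delta/4.68>0.664$.
Evaluation gives $d_m=0$ for $m\ge4$, $d_3\le0.06$, and $d_3=0$ if $\delta\le1.3$.
Since $p_2>1.376$ at $x=1$ and $dp_2/dx\le3.025$, we have $p_2\ge1.376-0.647\,\delta$.
The resulting bound on $d_2$ is convex in $\delta$. It vanishes for $\delta\le0.28$ and is less than $0.442$ at $\pi/2$.
Hence $d_2\le0.343\,(\delta-0.28)_+$.
Finally, $0.34\,\delta^2-0.343\,(\delta-0.28)$ is positive for all $\delta$, and it exceeds $0.2$ for $\delta\ge1.3$. This proves (\ref{goal2}).

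\medskip\noindent\emph{Case 3: $\pi/2<\delta<\pi$.}
Take $\tau=0$. The right side of (\ref{goal2}) is $1+|\cos\delta|\,\rho_1/\ep_0$, and $x>\pi/7.33>0.428$.
For $m\ge3$ we may take $p_m=L(mx)-1$.

If $x\ge0.52$, then (\ref{dm}) gives $d_3\le0.2$, $d_4\le0.03$, and $d_m=0$ for $m\ge5$.
Also $\rho_2\le\ep_0$, so $d_2\le3/4$. The total is less than $1$.

If $x<0.52$, then (\ref{dm}) gives $d_3\le0.46$, $d_4\le0.18$, $d_5\le0.05$, and $d_m=0$ for $m\ge6$.
Moreover $\Theta(\omega)<3.82$, so $|\cos\delta|>0.77$.
Put $u=\rho_2/\ep_0\le\rho_1/\ep_0$. The concavity of the logarithm gives $\rho(y\omega_*)\le e^{-y^2R}$ for $y\le1$. Since $2x>0.856$, it follows that $u\le e^{0.27R}<2$. Therefore
\[
\sum_{m\ge2}d_m\le0.69+(u-\tfrac14)_+\le1+0.77\,u .
\]
This proves (\ref{goal2}) in the last case. \qed

\end{document}
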